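# Magnetic field correlations in two-dimensional magnetohydrodynamics from the kinematic to the dynamic regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic correlation function $C_2^{(B)}(r)$ is determined for the full nonlinear equations of two-dimensional magnetohydrodynamics at large magnetic Prandtl number. The fluid is stirred by a smooth, stable, isotropic renewing flow, and magnetic flux is injected by white noise. We prove that, in every stationary state whose Alfvén-Mach number satisfies $M^2\gg\ln R_m$, the normalized correlation function converges uniformly in $r$ to an explicit average of Gaussians. The limit is positive and decays as $r^{-4}$. The anticorrelation predicted by Schumacher and Eckhardt at the onset of the Batchelor regime is therefore absent for these flows, and the kinematic regime extends far beyond their condition $M>R_m$. The new condition is optimal up to the logarithm. At fixed flux injection, in contrast, an anticorrelation persists however small the resistivity.

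## I. Introduction

A weak magnetic field in a two-dimensional (2-D) conducting fluid is stretched and folded until resistivity removes it. There is no dynamo [1], so a stationary field needs a source. If the Lorentz force is dropped, the magnetic flux function becomes a passive scalar. One may then ask what the correlation function of the field is, and how weak the field must be for the answer to survive the Lorentz force.

Schumacher and Eckhardt [2] addressed both questions. Taking bounds from geometric measure theory to be equalities, they found an $r^{-4/3}$ inertial range and a negative minimum at the onset of the Batchelor regime. Its depth was $0.0375\,C_2^{(B)}(0)$ for all large magnetic Prandtl numbers $Pr_m$. They adopted $M>R_m$ as the condition for neglecting the Lorentz force, where $M$ is the Alfvén-Mach number and $R_m$ the magnetic Reynolds number. For model spectra of the dynamic regime they found no anticorrelation.

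Much is known about the passive problem. When the velocity is replaced by a linear field, the scalar spectrum is an average of Batchelor spectra [3] over stretching histories [4,5]. This approximation has also been used for unforced magnetic fields [6], and renewing flows have been treated by expansion in the correlation time [7]. Rigorous work gives Batchelor's law up to constants, either cumulatively [8,9] or on most annuli in Fourier space [10]. Such bounds do not determine the sign of $C_2^{(B)}$, and they all concern a velocity that does not respond to the scalar.

For the coupled equations, simulations and scaling arguments suggest that the back reaction sets in when the amplified small-scale field reaches the kinetic energy [11,12]. We know of no proof. Direct perturbation theory requires $M$ to exceed a power of $R_m$, because errors grow exponentially during the cascade time $\sim\ln R_m$. One must also exclude stationary states that store their magnetic energy in rare, strongly nonlinear islands.

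Here we overcome both difficulties for renewing flows of finite correlation time. The limiting profile is the one that the linear-flow theory [4,5] suggests. The new result is that it holds in every stationary state of the nonlinear equations as soon as $M^2\gg\ln R_m$. The method is to replace flux differences by their sines, which are bounded, and to use an exact identity showing that almost no magnetic energy is lost in doing so.

Sections II and III give the exact relations and the class of flows. Section IV treats weak fields, section V treats strong fields, and section VI collects the conclusions. Three steps of the proof are carried out in the appendices.

## II. MHD basics

We work in a periodic box of side $2\pi$ and measure $\mathbf B=\nabla\psi\times\mathbf e_z$ in velocity units. The equations are

$$\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u=-\nabla P+\mathbf B\cdot\nabla\mathbf B+\nu\Delta\mathbf u-\gamma\mathbf u+\mathbf f_u,\qquad\nabla\cdot\mathbf u=0,\tag{1}$$

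$$d\psi+(\mathbf u\cdot\nabla\psi-\eta\Delta\psi)\,dt=dW.\tag{2}$$

Here $\nu>0$ is the viscosity, $\eta$ the magnetic diffusivity, and $\gamma\ge0$ an optional drag. The fields $\mathbf u$, $\psi$ and $\mathbf f_u$ have zero spatial mean. The Gaussian source is independent of $\mathbf f_u$ and has

$$\mathbb E[dW(\mathbf x)\,dW(\mathbf y)]=2\epsilon\,\chi(\mathbf x-\mathbf y)\,dt .$$

The function $\chi$ is smooth, with zero mean and $\chi(0)=1$. We put $k_f^2=-\Delta\chi(0)$.

The statistics of $\mathbf f_u$ will have period one. A *stationary state* is a solution with finite mean energy whose joint law with the driving is invariant under integer time shifts. Its value at time $n$ is required to be independent of the driving after time $n$. Such states exist by the usual Krylov–Bogoliubov argument. Uniqueness is not needed.

Integrals over the box are normalized to one, and $\|\cdot\|$ is the corresponding $L^2$ norm. Brackets $\langle\cdot\rangle$ denote the average over the ensemble, over one period, and over all positions that occur. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\eta\le 1/e$, on $\epsilon$, or on the stationary state.

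The balance of $\psi^2$ fixes the magnetic energy,

$$b^2\equiv\langle B^2\rangle=\epsilon/\eta .\tag{3}$$

The correlation function is the average of $\langle\mathbf B(\mathbf x+\mathbf r)\cdot\mathbf B(\mathbf x)\rangle$ over the directions of $\mathbf r$,

$$C_2^{(B)}(r)=\sum_{\mathbf k}\langle|\mathbf B_{\mathbf k}|^2\rangle J_0(kr).\tag{4}$$

We need one more exact relation. For an amplitude $a>0$ let

$$\zeta(\mathbf x,\mathbf z)=\frac{\psi(\mathbf x)-\psi(\mathbf z)}{a},\qquad\sigma=\langle1-\cos\zeta\rangle\le1 .$$

Itô's formula and incompressibility give

$$\frac d{dt}\,\mathbb E\!\iint\cos\zeta=\frac2{a^2}\,\mathbb E\!\iint\cos\zeta\,\big\{\eta B^2(\mathbf x)-\epsilon[1-\chi(\mathbf x-\mathbf z)]\big\}.\tag{5}$$

Averaging over a period and subtracting the result from (3), we obtain

$$\langle(1-\cos\zeta)B^2(\mathbf x)\rangle=b^2\langle(1-\cos\zeta)(1-\chi)\rangle\le2b^2\sigma .\tag{6}$$

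This is a relative of the conditional dissipation identities of Ref. [13]. It holds whatever the Lorentz force does to the flow. It shows that if large flux differences are rare, then they also carry little magnetic energy.

## III. 2-D random stirring

The fluid is driven by the external force

$$\mathbf f_u=\partial_t\mathbf U+\mathbf U\cdot\nabla\mathbf U-\nu\Delta\mathbf U+\gamma\mathbf U ,$$

where $\mathbf U$ is a random incompressible flow with zero spatial mean. We assume the following.

**(a) Renewal.** The restrictions of $\mathbf U$ to the intervals $[n,n+1]$ are independent and identically distributed, with a translation invariant law. The flow vanishes near integer times, and it and its derivatives up to order four have non-random bounds.

**(b) Isotropic stretching.** Let $\mathsf A_t$ be the inverse transposed Jacobian of the flow map of $\mathbf U$ from time $0$ to time $t\le1$. This matrix transports wave vectors. For a unit vector $\mathbf e$ put

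$$\alpha_t=|\mathsf A_t\mathbf e|^2,\qquad\beta_t=2\int_0^t\alpha_{t'}\,dt' .\tag{7}$$

The law of the process $\alpha_t$ does not depend on $\mathbf e$, and $\alpha_1$ is not identically one.

**(c) Stability.** The largest strain rate of $\mathbf U$ is bounded by a non-random periodic function $s(t)$ with $\bar s=\int_0^1s\,dt<\nu+\gamma$.

For an example of (a) and (b), take any smooth eddy that is supported in a disc of radius less than $\pi$ and moves some fluid. In each period give it a new uniformly distributed position and orientation. Finite superpositions of independently placed eddies of different sizes also qualify, provided that eddy radius plus particle displacement stays below $\pi$. Condition (c) makes $\mathbf U$ the attractor of the unmagnetized fluid. Any burst of motion satisfies it if a long enough rest follows.

Write $\alpha=\alpha_1$ and $\beta=\beta_1$. If $\mathsf A_t$ has singular values $\varsigma^{\pm1}$, then $\alpha_t=\varsigma^2\cos^2\vartheta+\varsigma^{-2}\sin^2\vartheta$, and by (b) we may average over the angle $\vartheta$. This gives

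$$\mathbb E\,\alpha_t^{-1}=1,\qquad\mathbb E\,\alpha>1,\qquad2\lambda\equiv\mathbb E\ln\alpha=\mathbb E(\alpha^{-1}\ln\alpha^{-1})>0 .\tag{8}$$

The equality of the last two averages follows from the substitution $\mathbf e'=\mathsf A_1\mathbf e/|\mathsf A_1\mathbf e|$, whose Jacobian is $\alpha^{-1}$. The angular average also shows that $\ln\alpha$ is not confined to a lattice. The number $\lambda$ is the Lyapunov exponent.

Let $(\alpha^{(n)},\beta^{(n)})$ be independent copies of $(\alpha,\beta)$, and let $\Pi_n=\alpha^{(1)}\cdots\alpha^{(n)}$. Define

$$T=\sum_{n\ge1}\frac{\beta^{(n)}}{\Pi_n},\qquad T_t=\frac{T+\beta_t}{\alpha_t},\tag{9}$$

with $T$ independent of $(\alpha_t,\beta_t)$. The series converges because $\lambda>0$. Physically, $e^{-\eta k^2T_t}$ is the resistive damping of the energy of a wave that has been stretched to wave number $k$.

The variable $T_t$ is bounded below by a positive constant, and $T_1$ has the same law as $T_0=T$. Averaging $\frac d{dt}\ln T_t=2/T_t-\frac d{dt}\ln\alpha_t$ over a period therefore yields

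$$\langle1/T_t\rangle=\lambda .\tag{10}$$

The magnetic field changes the velocity to $\mathbf u=\mathbf U+\mathbf w$. In the energy balance for $\mathbf w$ and $\mathbf B$, the work of the Lorentz force cancels the stretching of $\mathbf B$ by $\mathbf w$. Hence

$$\frac12\frac d{dt}\mathbb E(\|\mathbf w\|^2+\|\mathbf B\|^2)\le\mathbb E\big[s(t)(\|\mathbf w\|^2+\|\mathbf B\|^2)-\nu\|\nabla\mathbf w\|^2-\gamma\|\mathbf w\|^2\big]+\epsilon k_f^2 .\tag{11}$$

Multiply by the periodic weight $\exp[-2\int_0^t(s-\bar s)]$ and integrate over a period. Condition (c), the inequality $\|\mathbf w\|\le\|\nabla\mathbf w\|$ and Eq. (3) give the first of the bounds

$$\langle|\nabla\mathbf w|^2\rangle\lesssim b^2,\qquad\sup_t\mathbb E\|\mathbf B(t)\|^2\lesssim b^2 .\tag{12}$$

The second then follows from (11) by Gronwall's inequality. We have no pointwise control of $\nabla\mathbf w$ and will need none.

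## IV. 2-D MHD with weak fields

Keep $\nu$, $\gamma$, $\chi$ and the law of $\mathbf U$ fixed. Then $R_m$ and $Pr_m$ are proportional to $1/\eta$, and $M=\langle U^2\rangle^{1/2}/b$. Put

$$\Lambda=\ln(1/\eta),\qquad\mu=b\sqrt\Lambda\sim\sqrt{\ln R_m}\,/M .\tag{13}$$

**Main result.** *Assume (a)–(c). For any sequence of stationary states of (1) and (2) with $\eta\to0$ and $\mu\to0$,*

$$\sup_{r\ge0}\left|\frac{C_2^{(B)}(r)}{C_2^{(B)}(0)}-c_\infty\!\left(\frac r{\sqrt\eta}\right)\right|\to0,\qquad c_\infty(\rho)=\frac1\lambda\left\langle\frac1{T_t}\exp\left(-\frac{\rho^2}{4T_t}\right)\right\rangle .\tag{14}$$

For the proof take $\mu\le1$ and choose $a^2=\epsilon\Lambda/\mu$. Appendix A shows that flux differences of size $a$ are rare:

$$\sigma\lesssim\mu .\tag{15}$$

We therefore replace $\psi$ by the stationary field

$$\phi(\mathbf x)=a\int\sin\zeta(\mathbf x,\mathbf z)\,d\mathbf z ,\tag{16}$$

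which satisfies $|\phi|\le a$ and $|\nabla\phi|\le|\mathbf B|$. By Itô's formula,

$$d\phi+(\mathbf u\cdot\nabla\phi-\eta\Delta\phi)\,dt=dN+R\,dt,\tag{17}$$

where

$$dN=\int\cos\zeta\,[dW(\mathbf x)-dW(\mathbf z)]\,d\mathbf z,$$

$$R=\frac1a\int\sin\zeta\,\big\{\eta B^2(\mathbf x)+\eta B^2(\mathbf z)-2\epsilon[1-\chi(\mathbf x-\mathbf z)]\big\}\,d\mathbf z .$$

Both $\sin^2\zeta$ and $(1-\cos\zeta)^2$ are at most $2(1-\cos\zeta)$. Equation (6) and the Cauchy–Schwarz inequality thus give

$$\langle|\nabla\phi-\nabla\psi|^2\rangle\le4b^2\sigma,\qquad a\langle|R|\rangle\le10\,\epsilon\sqrt\sigma,\qquad\mathbb E\!\int[N-W]\,d\mathbf x\le16\,\epsilon\sigma .\tag{18}$$

Here $[\,\cdot\,]$ is the quadratic variation over one period, and we used $\int dW(\mathbf z)\,d\mathbf z=0$. So the bounded field $\phi$ carries almost the whole magnetic field and almost solves Eq. (2).

Next consider the smoothed structure function at the resistive scale,

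$$F_t(p)=\frac1\epsilon\sum_{\mathbf k}\mathbb E|\phi_{\mathbf k}(t)|^2\,\big(1-e^{-p\eta k^2}\big).\tag{19}$$

It vanishes at $p=0$ and is increasing and concave. Its derivative is uniformly bounded by (12). Appendix B shows that, for fixed $p>0$ and $0\le t\le1$,

$$F_t(p)=\mathbb E\,F_0(\alpha_tp+\beta_t)-\frac2{b^2}\int_0^t\mathbb E\|\nabla\phi\|^2dt'+O(\sqrt\mu+\sqrt\eta).\tag{20}$$

Every subsequence of the functions $F_0$ has a further subsequence that converges locally uniformly. The derivative of the limit $F$ is the Laplace transform of a finite positive measure. Set $t=1$ in (20) and use $F_1=F_0$. By (3), (15) and (18), the dissipation term tends to $-2$. Hence

$$\mathbb E\,F(\alpha p+\beta)=F(p)+2,\qquad F(0)=0 .\tag{21}$$

Appendix C shows that this forces

$$F'(p)=\frac1\lambda\,\mathbb E\,\frac1{p+T}.\tag{22}$$

In particular, the whole sequence converges.

Subtracting (20) at two values of $p$ removes the dissipation term. Difference quotients of $F_t$ therefore converge, and by concavity so do the derivatives:

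$$F_t'(p)\to\mathbb E[\alpha_tF'(\alpha_tp+\beta_t)]=\frac1\lambda\,\mathbb E\,\frac1{p+T_t}.$$

Integrate over $t$ by dominated convergence, and replace $\nabla\phi$ by $\nabla\psi$ using (18). This gives

$$\frac1{b^2}\sum_{\mathbf k}\langle|\mathbf B_{\mathbf k}|^2\rangle\,e^{-p\eta k^2}\to\frac1\lambda\left\langle\frac1{p+T_t}\right\rangle .\tag{23}$$

The right side is the Laplace transform of the density $\lambda^{-1}\langle e^{-yT_t}\rangle$, which has total mass one by (10). Thus the distribution of magnetic energy over $y=\eta k^2$ converges weakly to this density.

Inserting this in (4) and using

$$\int_0^\infty J_0(\rho\sqrt y)\,e^{-yT}dy=T^{-1}e^{-\rho^2/4T}$$

gives (14) uniformly on bounded intervals of $\rho$. For large $\rho$ both terms in (14) are small, since $J_0$ decays and the limiting distribution has no atom at $y=0$. This completes the proof.

If the Lorentz force is deleted and $\mathbf u=\mathbf U$, the normalized correlation does not depend on $\epsilon$. The same proof then gives (14) without assumption (c) or any condition on $M$.

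The profile $c_\infty$ is strictly positive and decreasing. Since the convergence is uniform,

$$\inf_r\,C_2^{(B)}(r)/C_2^{(B)}(0)\to0 ,$$

in place of the value $-0.0375$ of Ref. [2].

The discrepancy can be traced to the structure function $D_2^{(\psi)}$ of the flux. Integrating the exact relation $C_2^{(B)}=\frac12\Delta D_2^{(\psi)}$ of Ref. [2], we find at $r=\rho\sqrt\eta$

$$\frac r\epsilon\,\partial_rD_2^{(\psi)}\to\frac4\lambda\big\langle1-e^{-\rho^2/4T_t}\big\rangle .\tag{24}$$

This increases to a constant, so the limiting structure function grows logarithmically. Treating the geometric bound as an equality produces a true plateau instead. That forces $r\partial_rD_2^{(\psi)}$ back to zero and makes $C_2^{(B)}$ negative.

The decay of $c_\infty$ follows from the Kesten–Goldie theorem [14]. Suppose that $T$ has the law of $Q+KT$, where $Q$ and $K$ are bounded, positive and independent of $T$, with $\mathbb EK=1$ and $\ln K$ nonlattice. Then

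$$x\,\mathrm{Prob}(T>x)\to\mathbb EQ/\mathbb E(K\ln K).$$

Here $K=1/\alpha$ and $Q=\beta/\alpha$, so by (8) the limit is $\mathbb E(\beta/\alpha)/2\lambda$. The variable $T_t$ has the same tail, uniformly in $t$, because $\mathbb E\alpha_t^{-1}=1$. Inserting this tail in (14) gives

$$c_\infty(\rho)\sim\frac{8\,\mathbb E(\beta/\alpha)}{\lambda^2}\,\rho^{-4},\qquad\rho\to\infty .\tag{25}$$

The exponent is fixed by incompressibility and does not depend on the correlation time. For comparison, Kraichnan's white-in-time passive model [4] gives $(1+\lambda\rho^2/4)^{-2}$.

## V. Full MHD with strong fields

The results of this section hold for any force with $\langle f_u^2\rangle<\infty$ and for any Reynolds number. Let $j=-\Delta\psi$. The balance of total energy reads

$$\nu\langle|\nabla\mathbf u|^2\rangle+\gamma\langle u^2\rangle+\eta\langle j^2\rangle=\langle\mathbf f_u\cdot\mathbf u\rangle+\epsilon k_f^2 .$$

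With $I=\langle f_u^2\rangle/[4(\nu+\gamma)]$, it implies

$$\bar k^2\equiv\langle j^2\rangle/b^2\le k_f^2+I/\epsilon .\tag{26}$$

Since $1-J_0(x)\le x^2/4$, we have

$$1-\frac{C_2^{(B)}(\rho\sqrt\eta)}{C_2^{(B)}(0)}\le\frac{\rho^2}4\left(\eta k_f^2+\frac I{b^2}\right).$$

On the other hand, $1-c_\infty(\rho)=\rho^2\langle T_t^{-2}\rangle/4\lambda+O(\rho^4)$, and $\langle T_t^{-2}\rangle\ge\lambda^2$ by (10). Thus (14) fails whenever $b^2$ stays above a constant larger than $I/\lambda$. The condition $M^2\gg\ln R_m$ can be improved at most by its logarithm.

Finally let $\eta\to0$ at fixed $\epsilon$, which is deep in the dynamic regime. Average the correlation function with the probability density $ye^{-y}$, where $r^2=8y$. From (4), the fact that $k\ge1$, and Jensen's inequality,

$$\int_0^\infty ye^{-y}C_2^{(B)}(\sqrt{8y})\,dy=\sum_{\mathbf k}\langle|\mathbf B_{\mathbf k}|^2\rangle(1-2k^2)e^{-2k^2}\le-b^2e^{-2\bar k^2}.$$

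Together with (26) this gives

$$\inf_r\frac{C_2^{(B)}(r)}{C_2^{(B)}(0)}\le-\exp[-2(k_f^2+I/\epsilon)] .\tag{27}$$

The bound does not depend on $\eta$. This anticorrelation is a large-scale effect: the magnetic energy stays at finite wave numbers, and the field has zero mean in the box.

## VI. Summary

(1) For the flows (a)–(c), the Lorentz force leaves the normalized magnetic correlation function unchanged, in the limit of large $Pr_m$, whenever $M^2\gg\ln R_m$. This holds in every stationary state. It fails once $M$ falls below a constant.

(2) The limit is the average of Gaussians (14). It is positive and has an $r^{-4}$ tail. No anticorrelation survives at the onset of the Batchelor regime.

(3) At fixed flux injection there is a large-scale anticorrelation whose depth is bounded away from zero uniformly in $Pr_m$.

The range $1\ll M^2\lesssim\ln R_m$ remains open, as does the extension of (14) to hydrodynamically unstable flows with memory. An $r^{-4/3}$ inertial range has vanishing relative amplitude in the limit taken here, so our result neither confirms nor contradicts that part of Ref. [2].

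## Appendix A: Derivation of Equation (15)

The field $\theta=e^{i\psi/a}$ has $|\theta|=1$ and $|\nabla\theta|=|\mathbf B|/a$. It satisfies

$$d\theta+(\mathbf u\cdot\nabla\theta-\eta\Delta\theta)\,dt=\frac ia\,\theta\,dW+\frac\theta{a^2}(\eta B^2-\epsilon)\,dt .\tag{A1}$$

Let $S_{\mathbf k}=\mathbb E|\theta_{\mathbf k}(0)|^2$. Since $\iint\cos\zeta=|\int\theta|^2$ and $\epsilon/a^2=\mu/\Lambda$, Eqs. (5) and (12) give

$$\sigma=\sum_{\mathbf k\ne0}S_{\mathbf k}+O(\mu),\qquad\eta\sum_{\mathbf k}k^2S_{\mathbf k}\lesssim\mu .\tag{A2}$$

We bound the first sum with a logarithmic functional of the type used by Léger [15].

*Transfer between modes.* Let $X_t(\mathbf y)$ be the position at time $t$ of the $\mathbf U$-particle that is at $\mathbf y$ at time $1$. With $e_{\mathbf k}=e^{i\mathbf k\cdot\mathbf x}$, put

$$\mathcal P(\mathbf k,\mathbf k')=\mathbb E\,|(e_{\mathbf k}\circ X_0)_{\mathbf k'}|^2 .$$

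Composition with $X_0$ is unitary and preserves the mean, so $\mathcal P$ is a doubly stochastic matrix on the nonzero wave vectors. The map $X_0$ is independent of $\theta(0)$, and translation invariance removes the cross terms. Hence $\theta(0)\circ X_0$ has mean spectrum $\sum_{\mathbf k}S_{\mathbf k}\mathcal P(\mathbf k,\mathbf k')$.

Regard $\mathbf k'$ as a random successor of $\mathbf k$. Computing the gradient of $e_{\mathbf k}\circ X_0$ gives $\mathbb Ek'^2=k^2\,\mathbb E\alpha$. Composition with $X_0$ and with its inverse is bounded on $H^1$, hence by duality on $H^{-1}$, so $\mathbb Ek'^{-2}\lesssim k^{-2}$. Thus $\ln(k'^2/k^2)$ is uniformly integrable.

Moreover, with $\mathbf e=\mathbf k/k$,

$$\mathbb E\,e^{i\mathbf k'\cdot\mathbf v/k}=\mathbb E\!\int e^{i\mathbf k\cdot[X_0(\mathbf y+\mathbf v/k)-X_0(\mathbf y)]}d\mathbf y=\mathbb E\,e^{i\mathbf v\cdot\mathsf A_1\mathbf e}+O(v^2/k).$$

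By Lévy's continuity theorem and (b), $k'^2/k^2$ tends in law to $\alpha$ as $k\to\infty$.

*The test function.* Let

$$f(\mathbf k)=\int_\eta^1e^{-2\tau k^2}\frac{d\tau}\tau .$$

Its derivative with respect to $\ln k^2$ is $e^{-2k^2}-e^{-2\eta k^2}$. This lies in $[-1,0]$ and tends to $-1$ when $k\to\infty$ with $\eta k^2\to0$. In that limit $f-\mathcal Pf\to2\lambda$. Consequently there are constants $c_0,c_1,k_0$, independent of $\eta$, such that $|f-\mathcal Pf|\le c_0$ everywhere and

$$f-\mathcal Pf\ge\lambda\quad\text{for }k_0<k\le c_1\eta^{-1/2}.$$

To treat the modes $0<k\le k_0$, note that $\mathcal P$ has no nonzero fixed vector in $\ell^2(\mathbb Z^2\setminus\{0\})$. Otherwise, after a change of sign if necessary, that vector would attain a positive maximum on a finite set closed under $\mathcal P$. The longest wave vector in that set would violate $\mathbb Ek'^2>k^2$.

Since $\mathcal P$ is a contraction on $\ell^2$, it follows that $1-\mathcal P$ has dense range. There is therefore a finitely supported real $h$, independent of $\eta$ and with $h(0)=0$, such that $h-\mathcal Ph$ is within $\lambda/2$ of $(c_0+\lambda)\mathbf 1_{0<k\le k_0}$ everywhere.

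The function $f_1=f+h$ then satisfies $f_1-\mathcal Pf_1\ge\lambda/2$ for $0<k\le c_1\eta^{-1/2}$, and $|f_1-\mathcal Pf_1|\lesssim1$ elsewhere. By (A2),

$$\frac\lambda2\,\sigma\le\sum_{\mathbf k\neq0}S_{\mathbf k}(f_1-\mathcal Pf_1)(\mathbf k)+O(\mu).\tag{A3}$$

*The balance.* Put $\tilde\theta=\theta(t)\circ X_t$. By stationarity, the sum in (A3) is the increment of $\mathbb E\sum f_1|\tilde\theta_{\mathbf k}|^2$ between $t=0$ and $t=1$.

We condition on $\mathbf U$, which leaves $W$ a Wiener process. The field $\tilde\theta$ solves (A1) with the right side composed with $X_t$ and two other changes. The Laplacian becomes $\nabla\cdot\mathsf D\nabla$ with a bounded matrix $\mathsf D$. The velocity becomes $\tilde{\mathbf w}=(\nabla X_t)^{-1}\mathbf w\circ X_t$, which is incompressible and satisfies $\|\tilde{\mathbf w}\|+\|\nabla\tilde{\mathbf w}\|\lesssim\|\nabla\mathbf w\|$.

The multiplier $f_1$ has norm $\lesssim\Lambda$ on both $L^2$ and $L^\infty$, because $f$ is a superposition of heat kernels. Hence the diffusion term, the Itô term and the last term of (A1) each contribute $O(\Lambda\epsilon/a^2)=O(\mu)$.

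Advection by $\tilde{\mathbf w}$, tested with $h$, contributes $O(\|\nabla\mathbf w\|)$ per unit time. For $f$ we use the commutator form of the flux [16]. With $H_\tau=e^{\tau\Delta}$, advection changes $\|H_\tau\tilde\theta\|^2$ at the rate

$$2\,\mathrm{Re}\int\big[H_\tau(\tilde{\mathbf w}\tilde\theta)-\tilde{\mathbf w}H_\tau\tilde\theta\big]\cdot\nabla H_\tau\tilde\theta^*\,d\mathbf y .$$

Since $|\tilde\theta|=1$, the bracket has $L^2$ norm $\lesssim\sqrt\tau\,\|\nabla\mathbf w\|$. Integration against $d\tau/\tau$ and the Cauchy–Schwarz inequality bound the total rate by a constant times

$$\|\nabla\mathbf w\|\,\sqrt\Lambda\left(\int_0^\infty\|\nabla H_\tau\tilde\theta\|^2d\tau\right)^{1/2}\le\|\nabla\mathbf w\|\sqrt\Lambda .$$

By (12) its average is $O(b\sqrt\Lambda)=O(\mu)$. Equation (A3) now gives (15).

## Appendix B: Derivation of Equation (20)

Fix $p>0$ and a final time $t_1\le1$. Constants in this appendix may depend on $p$. For $\mathbf r\in\mathbb R^2$ let $\delta\phi=\phi(\mathbf x+\mathbf r)-\phi(\mathbf x)$, with the same notation for other fields, and put $q=(\delta\phi)^2/2$. Up to a martingale, Eq. (17) gives

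$$\begin{aligned}dq+(\mathbf u\cdot\nabla_x+\delta\mathbf u\cdot\nabla_r)q\,dt={}&\eta(2\Delta_r-2\nabla_x\!\cdot\!\nabla_r+\Delta_x)q\,dt\\&-\eta\big(|\nabla\phi(\mathbf x)|^2+|\nabla\phi(\mathbf x+\mathbf r)|^2\big)dt\\&+\delta\phi\,\delta R\,dt+\tfrac12d[\delta N].\end{aligned}\tag{B1}$$

Let $\mathsf A_{t,t'}(\mathbf x)$ transport wave vectors from time $t$ to time $t'$ along the $\mathbf U$-particle that is at $\mathbf x$ at time $t$. Let $G_t(\mathbf x,\cdot)$ be the Gaussian probability density in $\mathbf r$ with Fourier transform

$$\exp\left[-\eta p|\mathsf A_{t,t_1}\mathbf k|^2-2\eta\int_t^{t_1}|\mathsf A_{t,t'}\mathbf k|^2dt'\right].$$

Differentiation along the characteristics shows that

$$\big[\partial_t+\mathbf U\cdot\nabla_x+(\mathbf r\cdot\nabla\mathbf U)\cdot\nabla_r+2\eta\Delta_r\big]G=0 .\tag{B2}$$

The covariance of $G$ is $\eta$ times a uniformly positive matrix that is bounded together with two $\mathbf x$-derivatives. For $l,m,n\le2$ we therefore have

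$$r^l|\nabla_x^m\nabla_r^nG|\lesssim\eta^{(l-n)/2}G^*(\mathbf r),$$

where $G^*$ is a non-random Gaussian density of width $O(\sqrt\eta)$.

Set $Q(t)=\mathbb E\iint G_tq\,d\mathbf x\,d\mathbf r$. At the final time, $Q(t_1)=\epsilon F_{t_1}(p)$. At time zero, $G_0$ is independent of $\phi(0)$ and its expectation does not depend on $\mathbf x$. Assumption (b) then gives $Q(0)=\epsilon\,\mathbb EF_0(\alpha_{t_1}p+\beta_{t_1})$.

Condition on $\mathbf U$, integrate (B1) against $G$ and over time, and integrate by parts using (B2). We use $\|\delta\phi\|\le r\|\mathbf B\|$ and $\eta b^2=\epsilon$ throughout. The following terms remain.

1. **Dissipation.** We have $\int G(\mathbf x,\mathbf r)\,d\mathbf r=1$ and $\int G(\mathbf x-\mathbf r,\mathbf r)\,d\mathbf r=1+O(\sqrt\eta)$. The contribution is $-2\eta\int_0^{t_1}\mathbb E\|\nabla\phi\|^2dt+O(\epsilon\sqrt\eta)$.

2. **Corrections to the linear flow.** Here $q$ is multiplied by
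$$(\delta\mathbf U-\mathbf r\cdot\nabla\mathbf U)\cdot\nabla_rG+\eta(\Delta_x-2\nabla_x\!\cdot\!\nabla_r)G=O(\sqrt\eta\,G^*).$$
The contribution is $O(\epsilon\sqrt\eta)$.

3. **Back reaction.** Here $q$ is multiplied by $\mathbf w\cdot\nabla_xG+\delta\mathbf w\cdot\nabla_rG$. Use $q\le a|\delta\phi|$ and $\|\delta\mathbf w\|\le r\|\nabla\mathbf w\|$. By (12) the contribution is $O(a\sqrt\epsilon\,b)=O(\epsilon\sqrt\mu)$.

4. **Remainder.** Since $|\delta\phi|\le2a$, Eq. (18) bounds the term containing $R$ by $O(\epsilon\sqrt\sigma)$.

5. **Noise.** The quadratic variation of $\delta W$ is $O(\epsilon r^2)$. With (18) the contribution is $O(\epsilon\eta+\epsilon\sigma)$.

Dividing by $\epsilon$ and using (15) gives (20).

## Appendix C: Derivation of Equation (22)

Let $p_0=p$ and $p_n=\alpha^{(n)}p_{n-1}+\beta^{(n)}$. Then $p_n=\Pi_n(p+T^{[n]})$, where $T^{[n]}$ is the $n$th partial sum in (9). Iterating (21) gives

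$$\mathbb EF(p_n)=F(p)+2n .$$

For large $n$ we have $\Pi_n\ge e^{\lambda n}$ with probability at least $1/2$. Since $F$ is nonnegative and increasing, $F(e^{\lambda n})\le2F(1)+4n$. Thus $F(x)\lesssim1+\ln x$ for $x\ge1$.

We first show that $g(x)=xF'(x)$ is bounded. Differentiating (21) gives

$$g(p)=\mathbb E\left[\frac{\alpha p}{\alpha p+\beta}\,g(\alpha p+\beta)\right]\le\mathbb E\,g(p_1).\tag{C1}$$

Hence $mg(p)\le\sum_{n=1}^m\mathbb Eg(p_n)$ for every $m$.

On the interval $[e^l,e^{l+1})$, concavity gives $g\lesssim F(e^l)-F(e^{l-1})$. Because $p_n\ge\alpha^{(n)}p_{n-1}$, the expected number of visits to this interval is at most $\sum_{n\ge0}\mathrm{Prob}(\Pi_n\le e)$. That sum is finite by Hoeffding's inequality.

Also $p_n\le(1+p)e^{cm}$ for $n\le m$ and a constant $c$. The sum over $l$ telescopes, and we obtain $mg(p)\lesssim m+\ln(1+p)$. Letting $m\to\infty$ shows that $g$ is bounded uniformly in $p$.

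Since $F'$ is a Laplace transform of a positive measure, $x|F''(x)|\le F'(x/2)$. Therefore $g(e^y)$ is uniformly Lipschitz in $y$. For any sequence $x_i\to\infty$, a subsequence of the functions $g(x_ie^y)$ converges locally uniformly to a bounded function $g_\infty(y)$. Equations (C1) and (21) give

$$g_\infty(y)=\mathbb E\,g_\infty(y+\ln\alpha),\qquad\mathbb E\int_0^{\ln\alpha}g_\infty(y)\,dy=2 .$$

By the Choquet–Deny theorem [17], a bounded continuous solution of the first equation is invariant under every shift in the support of $\ln\alpha$. This support is not contained in a lattice, so $g_\infty$ is constant. The second equation and (8) give $g_\infty=1/\lambda$. Hence $g(x)\to1/\lambda$ as $x\to\infty$.

Finally, $p_n\to\infty$ almost surely, and dominated convergence gives

$$F'(p)=\mathbb E[\Pi_nF'(p_n)]=\mathbb E\,\frac{g(p_n)}{p+T^{[n]}}\to\frac1\lambda\,\mathbb E\,\frac1{p+T}.$$

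This is Eq. (22).
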